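\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Acceleration of heavy and light particles in turbulence: exact laws at large Stokes number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles of finite density carried by the three-dimensional Navier-Stokes equations, truncated at an arbitrary wavenumber and stirred randomly at large scales. Simulations indicate that at large Stokes number $St$ the rms acceleration is $\beta$ times that of tracers, $\beta$ being the added-mass parameter. We prove this law and extend it to the whole acceleration distribution, uniformly in the particle density, with or without Fax\'en averages. For point particles with fixed $\beta>0$, neutral ones included, we also prove that the velocity diverges and that the correlation time of the acceleration tends to zero. The proofs use no closure. They rest on a bound on the information that a particle carries about the flow. When all modes are stirred, the same bound gives an explicit error of order $St^{-1/2}$.
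\end{abstract}
\maketitle

\section{Introduction}
Sediment grains, plankton and air bubbles do not follow the turbulent water that carries them, and their acceleration is a direct probe of the forces at work. The standard model of their motion \cite{MR} has two parameters: the Stokes number $St$, and $\beta=3\rho_f/(\rho_f+2\rho_p)$, where $\rho_f$ and $\rho_p$ are the fluid and particle densities.

Volk \textit{et al.} \cite{Volk} compared this model with measurements of the variance, distribution and autocorrelation of the acceleration. In their direct numerical simulations (DNS), the rms acceleration at the largest $St$ was close to $\beta$ times the tracer value. Bubbles decorrelated faster than tracers, and neutral particles behaved as tracers. Later simulations confirmed the plateau \cite{Calza,Fan}, found that the flatness also returns to its tracer value, and introduced finite size through Fax\'en averages \cite{Calza}.

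The usual explanation of the plateau is that the drag becomes negligible \cite{Calza}. It leaves two questions open. First, particles sample the flow preferentially, and a weak drag acting for a long time could still gather them in special regions. Simulations of resolved spheres suggest that some bias does survive at large sizes \cite{Fan}. Second, the drag is negligible only if the particle velocity grows more slowly than the response time. Existing theories either model the flow seen by the particle \cite{Tchen,Bec} or treat synthetic flows perturbatively \cite{GM}. To our knowledge neither question has been settled for a flow with Navier-Stokes dynamics.

Here we settle both for the equations that a spectral DNS integrates, at any resolution and viscosity. We obtain the large-$St$ limit of all three observables of Ref.~\cite{Volk}.

The method has several sources. Relations between entropy and volume contraction go back to Furstenberg \cite{Furst}. Their Fisher-information form, and its use with Lie brackets in a weakly damped limit, are due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}. A similar balance is known in stochastic thermodynamics \cite{HE}. The new difficulty here is that the particle velocities escape to infinity in the limit. We handle it by sorting them according to their resonances, as in classical averaging theory.

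\section{Setup and results}
The fluid fills a periodic box of side $2\pi$. Let $\K=\{k\in\Z^3:0<|k|\le k_{\max}\}$, with $k_{\max}\ge2$. Let $H$ be the space of real solenoidal fields with wavevectors in $\K$, and $P$ the orthogonal projection on $H$. The forced subspace $H_0$ consists of the modes with $|k|\le k_f$, where $\sqrt2\le k_f\le k_{\max}$. The flow obeys
\begin{equation}\label{flow}
\begin{split}
\partial_tu&=U\equiv-P(u\cdot\nabla u)+\nu\Delta u+f,\\
df&=-f\,dt/T_f+\sigma\,dW,
\end{split}
\end{equation}
where $W$ is a standard Wiener process in $H_0$. This is the forcing of Eswaran and Pope \cite{EP}. The constants $\nu,T_f,\sigma>0$ are arbitrary and fixed.

We write $s=(u,f)$ for the state of the flow and use $L^2$ norms for it. Since $d|u|/dt\le-\nu|u|+|f|$, there is a homogeneous stationary law with finite moments of all orders. We fix any such law $\mu$ and denote Eulerian averages by $\langle\cdot\rangle$. The fluid acceleration
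\begin{equation}
A=Du/Dt=(1-P)(u\cdot\nabla u)+\nu\Delta u+f
\end{equation}
has zero spatial mean.

A particle with response time $\tau$ obeys $\dot x=v$ and
\begin{equation}\label{part}
a\equiv\dot v=F(x,t)-v/\tau,\qquad F=\beta A_V+u_S/\tau .
\end{equation}
The subscripts denote averages over the volume and the surface of a sphere of radius $R$ centered at $x$. For $R=0$ this is the model of Ref.~\cite{Volk}, and for $R>0$ it is that of Ref.~\cite{Calza}.

Particles are released uniformly in the stationary flow. Their initial velocities are independent of position and flow, and have a bounded density with compact support. A \textit{steady state} is any limit point, as $T\to\infty$, of the law of $(s,x,v)$ averaged over the times $0\le t\le T$. We denote its averages by $\E$. Uniqueness is not needed.

As in Ref.~\cite{Volk}, $\epsilon$ is the mean dissipation rate, $St=\tau\sqrt{\epsilon/\nu}$ and $R_\lambda=u_{rms}^2\sqrt{15/(\epsilon\nu)}$, with $u_{rms}^2=\langle|u|^2\rangle/3$. We set $a_0=\frac13\E|a|^2\epsilon^{-3/2}\nu^{1/2}$, and $a_{0,T}$ is the same quantity for tracers. The correlation time $\tau_{\rm corr}$ is the first time at which $C(t)=\E[a(0)\cdot a(t)]/\E|a|^2$ equals $1/2$.

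\begin{theorem}\label{T1}
Fix $R\ge0$ and let $\gamma=\beta+1/\tau$. As $\tau\to\infty$, for continuous functions $g$ of polynomial growth,
\begin{align}
\E\,g\big(s(x+\cdot)\big)-\langle g(s)\rangle&\to0,\label{samp}\\
\E\,g(a/\gamma)-\langle g(F/\gamma)\rangle&\to0,\label{pdf}
\end{align}
uniformly in $\beta\in[0,3]$ and in the steady state. For point particles, with the same uniformity,
\begin{equation}\label{a0}
a_0=\Big[\beta^2a_{0,T}+\frac{R_\lambda}{\sqrt{15}\,St^2}\Big]\big(1+o(1)\big).
\end{equation}
\end{theorem}
Equation (\ref{samp}) says that the whole flow seen from the particle becomes unbiased. Equation (\ref{pdf}) gives the distribution of the acceleration and all its moments.

\begin{theorem}\label{T2}
Let $R=0$ and fix $\beta\in(0,3]$. As $\tau\to\infty$, the modulus of each component of $v$ tends to infinity in probability. Moreover $\E|v(t)-v(0)|^2\to0$ for every fixed $t$, and $\tau_{\rm corr}\to0$.
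\end{theorem}

An explicit rate is available for a second kind of stirring. Remove $f$ from $U$ and $A$, so that $s=u$. Expand $u$ in orthonormal sine and cosine modes, and add a white noise $\sigma_jdW_j$ to each amplitude $u_j$, with $\sigma_j>0$ depending only on $|k_j|$. The noise does not act directly on the particle. Define the time $\Theta(u)=\sum_j|k_j|^2u_j^2/\sigma_j^2$.

\begin{theorem}\label{T3}
In this flow, for all $\tau$, $\beta$, $R$ and every steady state,
\begin{align}
\big|\E\,g\big(u(x+\cdot)\big)-\langle g(u)\rangle\big|&\le3\pi\sqrt{\langle\Theta\rangle/2\tau},\label{tv}\\
\big|\E\,g(a)-\langle g(F)\rangle\big|&\le3\pi\sqrt{2\langle\|F\|_\infty^2\Theta\rangle/\tau},\label{w1}
\end{align}
where $|g|\le1$ in (\ref{tv}) and $g$ is $1$-Lipschitz in (\ref{w1}).
\end{theorem}

\section{Information carried by a particle}
\textit{Moments.} The rescaled velocity $y=v/(\tau\gamma)$ satisfies
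\begin{equation}\label{y}
\tau\dot y=F/\gamma-y=a/\gamma .
\end{equation}
We have $\|F\|_\infty/\gamma\le{\rm const}\,(1+|s|^2)$, and $y$ is a weighted average of its initial value and of past values of $F/\gamma$. Hence steady states exist, and in them all moments of $y$ and $a/\gamma$ are bounded independently of $\beta$ and $\tau$.

Steady states are stationary laws of the process $(s,x,v)$. Its generator therefore has zero mean on smooth functions whose derivatives grow at most polynomially; we call this identity \textit{stationarity}. Steady states are also homogeneous, that is, invariant under joint translations of flow and particle.

\textit{Triads.} Let $B(h,h')=h\cdot\nabla h'+h'\cdot\nabla h$. Take modes $h=be^{il\cdot x}$ and $h'=b'e^{il'\cdot x}$, with $b\perp l$ and $b'\perp l'$. Then $B=i\hat Be^{ik\cdot x}$, where $k=l+l'$ and
\begin{equation}\label{triad}
\hat B=(b\cdot l')b'+(b'\cdot l)b,\quad k\cdot\hat B=2(b\cdot l')(b'\cdot l).
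\end{equation}
If $l$ and $l'$ are collinear, $\hat B=0$. Otherwise they span a plane. Taking $b$ in this plane and $b'$ normal to it gives a nonzero $\hat B$ normal to the plane. Taking both in the plane gives $k\cdot\hat B\ne0$. Thus the vectors $\hat B$ of two triads with the same $k$, lying in different planes, span $\mathbb C^3$.

The next lemma is a variant of those in Ref.~\cite{Romito}.

\begin{lemma}\label{L1}
Each $k\in\K$ has three decompositions $k=l+l'$, with $l,l'\in\K$, that span three different planes. The only subspace of $H$ containing $H_0$ and closed under $(h,h')\mapsto PB(h,h')$ is $H$.
\end{lemma}
\textit{Proof.} By symmetry let $k_1\ge k_2\ge k_3\ge0$. Choose $l$ as follows:
\begin{center}
\begin{tabular}{ll}
$k_3\ge1$: & $(1,0,0),\ (0,1,0),\ (0,0,1)$;\\
$k_2\ge1,\ k_3=0$:\quad & $(1,0,0),\ (1,0,1),\ (1,0,-1)$;\\
$k_2=k_3=0$: & $(1,1,0),\ (1,0,1),\ (1,1,1)$.
\end{tabular}
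\end{center}
In each row, $k$ and any two of the listed vectors are linearly independent, and $|l'|^2\le\max(|k|^2,2)$. This proves the first claim. If $|k|^2\ge3$, the first two choices have $|l|^2\le2$ and $|l'|<|k|$. The second claim follows by induction on $|k|^2$ in the complexified subspace. \hfill$\square$

H\"ormander's theorem \cite{Hor} states that a stationary law has a smooth density if the noise fields and their iterated brackets with one another and the drift span the state space at every point. For $e\in H_0$, the bracket of $e\cdot\partial_f$ with the drift of (\ref{flow}) yields $e\cdot\partial_u$. The double bracket of $h\cdot\partial_u$ and $h'\cdot\partial_u$ with the drift is $-PB(h,h')\cdot\partial_u$. By Lemma~\ref{L1}, $\mu$ has a smooth density $m$. The same holds in Theorem~\ref{T3}, where the noise is nondegenerate. Let $O=\{m>0\}$.

\textit{The information bound.} Let $s_j$ be the coordinates that receive noise, $\sigma_j$ the noise amplitudes, $\partial_j=\partial/\partial s_j$ and $z=(x,v)$.

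\begin{lemma}\label{L2}
Let $\psi_j(s,z)$ be smooth and vanish for $s$ outside a compact subset of $O$, with $\psi_j$ and $\partial_j\psi_j$ bounded. In every steady state,
\begin{equation}\label{info}
\Big|\E\sum_j\frac{\sigma_j}{m}\partial_j(m\psi_j)\Big|^2\le\frac6\tau\,\E\sum_j\psi_j^2 .
\end{equation}
\end{lemma}
If $z$ has a smooth conditional density $\rho(z|s)$, this reads $\frac12\E\sum_j\sigma_j^2(\partial_j\ln\rho)^2\le3/\tau$. The Fisher information is at most the contraction rate of the particle phase space. We do not assume that $\rho$ exists.

\textit{Proof.} Let $\mathbb P$ be the law of flow and particle on $[0,T]$. Define $\mathbb Q$ by keeping the flow, drawing $z_T$ independently with density $q\propto e^{-|v|^2}$, and integrating (\ref{part}) backward. For a given flow, the map $z_0\mapsto z_T$ has Jacobian $e^{-3T/\tau}$. If $\rho_0$ is the initial density, the relative entropy is
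\begin{equation}\label{KL}
\E_{\mathbb P}\ln\frac{d\mathbb P}{d\mathbb Q}=\frac{3T}\tau+\E_{\mathbb P}\ln\frac{\rho_0(z_0)}{q(z_T)}\le\frac{3T}\tau+c_0 .
\end{equation}
By (\ref{y}), $c_0$ can be taken independent of $T$.

Let $L$ be the generator of the flow and $L^\dagger$ its Fokker-Planck operator. Put $L^*\chi=m^{-1}L^\dagger(m\chi)$. Since $L^\dagger m=0$,
\[
(L+L^*)\chi=m^{-1}\sum_j\sigma_j^2\partial_j(m\,\partial_j\chi).
\]
For $\chi\in C_c^\infty(O)$, the backward Kolmogorov equation tested against $m\chi$ gives
\[
\E\Big[\chi(s_0)-\chi(s_t)-\int_0^tL^*\chi(s_r)\,dr\,\Big|\,s_t\Big]=0 .
\]
By the Markov property, $\chi(s_t)-\int_t^TL^*\chi\,dr$ is then a martingale in reversed time.

Choose $\chi_j$ equal to $s_j/\sigma_j$ near the support of $\psi$. On that support the corresponding martingales have covariations $\delta_{jk}dt$. Under $\mathbb Q$, $z_t$ is adapted in reversed time. The sums
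\[
\sum_{j,n}\psi_j(t_{n+1})\Big[\chi_j(t_n)-\chi_j(t_{n+1})-\int_{t_n}^{t_{n+1}}\!\!L^*\chi_j\,dr\Big]
\]
therefore converge in probability, as the mesh shrinks, to a backward It\^o integral $J$. It satisfies $\E_{\mathbb Q}\exp(J-\frac12\int|\psi|^2dt)\le1$.

Since $\mathbb P\ll\mathbb Q$, the sums have the same limit under $\mathbb P$. There $z_t$ is adapted in forward time, and It\^o's formula gives
\[
J=-\sum_j\int\psi_j\,dW_j-\sum_j\int\frac{\sigma_j}m\partial_j(m\psi_j)\,dt .
\]
By Jensen's inequality, $\E_{\mathbb P}[J-\frac12\int|\psi|^2dt]$ is at most the relative entropy (\ref{KL}). Divide by $T$ and pass to the steady state. Replacing $\psi$ by $\lambda\psi$ and optimizing over real $\lambda$ gives (\ref{info}). \hfill$\square$

\textit{Proof of Theorem~\ref{T3}.} Let $G(u,x,v)$ be smooth and invariant under joint translations. Suppose that $|G|\le\Phi(u)$, with $\Phi$ translation invariant and of polynomial growth. Put $G_0=G$, let $G_i$ be the average of $G_{i-1}$ over $x_i$, and define
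\[
\phi_i(x)=\int_0^{2\pi}\frac{r-\pi}{2\pi}\,G_{i-1}(x+r\hat e_i)\,dr ,
\]
where $\hat e_i$ are the Cartesian unit vectors. Then $\nabla_x\cdot\phi=G-G_3$ and $|\phi_i|\le\pi\Phi/2$.

Apply Lemma~\ref{L2} to $\psi_j=\sum_i\phi_i(\partial_{x_i}u)_j/\sigma_j$. The vector field $u\mapsto\partial_{x_i}u$ generates translations, so it is divergence free and preserves $m$. Acting on $\phi_i$ it equals $\partial_{x_i}$. The average on the left of (\ref{info}) is thus $\E\nabla_x\cdot\phi$, while $\sum_j\psi_j^2\le|\phi|^2\Theta$. The support condition is met by inserting a cutoff that depends only on $m(u)$ and $|u|$. Such a cutoff is translation invariant and is removed by dominated convergence. Hence
\begin{equation}\label{G}
|\E(G-G_3)|\le3\pi\sqrt{\langle\Phi^2\Theta\rangle/2\tau}.
\end{equation}
By approximation it suffices to treat smooth $g$. The choice $G=g(u(x+\cdot))$ gives (\ref{tv}).

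For (\ref{w1}), first take $G=g(F)-g(0)$ and $\Phi=\|F\|_\infty$. It remains to bound $\E|a-F|=\E|v|/\tau$. Put $v_\delta=v/\sqrt{\delta+|v|^2}$. Stationarity of $\sqrt{\delta+|v|^2}$ gives $\E[v_\delta\cdot v]/\tau=\E[v_\delta\cdot F]$. Apply (\ref{G}) to $G=v_\delta\cdot F$, for which $G_3=0$, and let $\delta\to0$. The two bounds add up to (\ref{w1}). \hfill$\square$

\section{The limit of large Stokes number}
We return to the flow (\ref{flow}). Lemma~\ref{L2} now controls only the dependence on the force, and this control must be transferred to all modes of $u$. Take any sequence of steady states with $\tau\to\infty$. It suffices to prove the limits along a subsequence, so we may assume that $\beta$ and $\beta/\gamma$ converge.

\textit{Resonances.} For $k\in\Z^3$, regard $\xi_k=k\cdot v$ as a point of the circle $\mathbb R\cup\{\infty\}$. The variables $(s,x,y,(\xi_k))$ are tight, so we may assume that they converge in law. In the limit define
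\[
\Lambda(\xi)=\{k:\xi_k\ne\infty\}.
\]
This is a subgroup of $\Z^3$ on which $\xi$ is additive. It contains $k$ whenever it contains a nonzero multiple of $k$. Hence $\Lambda(\xi)$ is the set of integer points of a linear subspace, and there are countably many possibilities.

Fix one of them, $\Lambda$, with span $E_\Lambda$. On the event $\Lambda(\xi)=\Lambda$ there is a unique $\bar v\in E_\Lambda$ with $\xi_k=k\cdot\bar v$ for all $k\in\Lambda$. Before the limit, $\bar v$ denotes the projection of $v$ on $E_\Lambda$.

Let $M$ be the limit law of $(s,x,y,\bar v)$ restricted to this event and divided by $m(s)$. It is homogeneous, and has finite mass over compact subsets of $O$. Test functions $\phi(s,x,y,\bar v)$ are smooth and compactly supported, with $s\in O$.

To isolate the event we use
\[
\zeta=\prod_{k\in D}\big[1-\chi(\xi_k/K)\big],
\]
where $D\subset\Z^3\setminus\Lambda$ is finite and $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. The product $\phi\zeta$ is continuous in $(s,x,y,\xi)$. Let first $\tau\to\infty$, then $K\to\infty$, and then $D\uparrow\Z^3\setminus\Lambda$. In this limit $\E[\phi\zeta/m]\to\int\phi\,dM$. The time derivative of $\zeta$ never contributes, because $\E|\dot\zeta|\le{\rm const}(D)\,\E|a|/K$. Neither does $\dot y$, which is $O(1/\tau)$. We derive three properties of $M$.

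(a) Lemma~\ref{L2}, with a single component $\psi=\phi\zeta/m$, gives $\partial_fM=0$ in the sense of distributions.

(b) Let $k\notin\Lambda$ and let $\phi$ be independent of $x$. Apply stationarity to $e^{ik\cdot x}\phi\zeta/(im\xi_k)$, with $k\in D$. Differentiating the phase gives $e^{ik\cdot x}\phi\zeta/m$, and all other terms have mean $O(1/K)$. Hence $\int e^{ik\cdot x}\phi\,dM=0$.

(c) Let $\phi$ have Fourier modes in $\Lambda$ only, so that $v\cdot\nabla_x\phi=\bar v\cdot\nabla_x\phi$. Apply stationarity to $\phi\zeta/m$. From $L^\dagger m=0$ one finds
\begin{multline*}
mL(\phi/m)={\rm div}_u(U\phi)-{\rm div}_f(f\phi/T_f)\\
+\frac{\sigma^2}2{\rm div}_f\Big(m\,\partial_f\frac\phi m-\frac\phi m\,\partial_fm\Big).
\end{multline*}
The last two terms drop out by (a). The projected drag is $O(1/\tau)$ on the support of $\phi$. We are left with
\[
\int\big[{\rm div}_u(U\phi)+\bar v\cdot\nabla_x\phi+\beta\,\Pi A\cdot\nabla_{\bar v}\phi\big]dM=0 .
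\]
Here $\Pi$ takes the volume average of a field, keeps its modes in $\Lambda$, and projects their amplitudes on $E_\Lambda$. The other modes of $A$ have been discarded by (b). Again by (b), the identity also holds when $\phi$ has only modes outside $\Lambda$. Therefore
\begin{equation}\label{liou}
XM=0,\quad X=U\cdot\partial_u+\bar v\cdot\nabla_x+\beta\,\Pi A\cdot\nabla_{\bar v}.
\end{equation}

\textit{Brackets.} The smooth vector fields that annihilate $M$ form a Lie algebra. Consider pairs $(h,c)$, where $h\in H$ and $c(x)$ is a trigonometric polynomial with modes in $\Lambda$ and values in $E_\Lambda$. Let $\mathfrak g$ be the space of those pairs for which $Y=h\cdot\partial_u+c\cdot\nabla_{\bar v}$ annihilates $M$.

By (a) and (\ref{liou}), the bracket $[e\cdot\partial_f,X]$ annihilates $M$, so
\begin{equation}\label{seed}
(e,\beta\Pi e)\in\mathfrak g\quad\text{for all }e\in H_0 .
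\end{equation}
Next, write $\partial_h=h\cdot\partial_u$. Then
\[
[Y,X]=(\partial_hU)\cdot\partial_u+c\cdot\nabla_x+(\beta\Pi\partial_hA-\bar v\cdot\nabla c)\cdot\nabla_{\bar v}.
\]
A further bracket with $Y'$ removes all dependence on $u$ and $\bar v$. It shows that if $(h,c)$ and $(h',c')$ belong to $\mathfrak g$, so does
\begin{equation}\label{prod}
\big(-PB(h,h'),\ \beta\Pi(1-P)B(h,h')-B(c,c')\big).
\end{equation}
This closure is an instance of the symmetric product of mechanical control theory \cite{LM}. By Lemma~\ref{L1}, every $h\in H$ occurs as the first component of a pair in $\mathfrak g$.

\textit{Proof of Theorem~\ref{T1}.} Integrate $YM=0$ over $\bar v$. The term in $c$ disappears, since $c$ is bounded and the mass is finite. Together with (a), this shows that the $(s,x,y)$-marginal of $M$ has zero derivative in every direction of $s$.

Now sum over $\Lambda$. In the limit, the conditional law of $(x,y)$ given $s$ is constant on each connected component of $O$. Translations form a connected group and preserve $m$, so they preserve each component. By homogeneity, the conditional law is then invariant under shifts of $x$. Thus, \textit{in the limit, $x$ is uniform and independent of $(s,y)$}. With the moment bounds, this proves (\ref{samp}).

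Stationarity of $|y|^2$ and (\ref{y}) give
\[
\E|y|^2=\E[y\cdot F(x)/\gamma].
\]
The right side tends to zero, because $F$ has zero spatial mean and $x$ becomes uniform and independent of $(s,y)$. Since $a/\gamma=F/\gamma-y$, (\ref{pdf}) follows from (\ref{samp}) and the moment bounds.

For $R=0$, stationarity and incompressibility give $\langle u\cdot A\rangle=0$. Hence
\[
\langle|F|^2\rangle=\beta^2\langle|A|^2\rangle+\langle|u|^2\rangle/\tau^2 .
\]
Both Eulerian variances are positive, as $\mu$ has a density. The right side is therefore comparable to $\gamma^2$, and (\ref{a0}) follows. \hfill$\square$

\textit{Proof of Theorem~\ref{T2}.} Let $\K'$ consist of $\K$ and the sums of two non-collinear vectors of $\K$. By (\ref{triad}), it contains all wavevectors of $A$. We claim that $M=0$ whenever $\Lambda$ meets $\K'$.

It is enough to find $(0,c)\in\mathfrak g$ with $c\ne0$. Indeed, $M$ is then invariant under $\bar v\mapsto\bar v+tc(x)$. Having finite mass over compact sets of $s$, it vanishes where $c(x)\ne0$. The zero set of $c$ carries no mass, because $x$ is uniform. There are three cases, and the last needs a different argument.

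(i) \textit{$\Lambda\ne\Z^3$.} By homogeneity, the complexification of $\mathfrak g$ contains the Fourier components of its elements. Since $c$ has modes only in $\Lambda$, it contains $(h,0)$ for every mode $h$ with wavevector in $\K\setminus\Lambda$. By (\ref{prod}), it contains $(-PB,\beta\Pi(1-P)B)$ for every triad with $l,l'\in\K\setminus\Lambda$.

Suppose that $\Lambda$ contains some $k\in\K$. At most one of the three planes of Lemma~\ref{L1} lies in $E_\Lambda$. The other two triads have $l,l'\notin\Lambda$, and their vectors $\hat B$ span $\mathbb C^3$. A linear combination has $\hat B=k$, so that $PB=0$ and $\Pi B\ne0$.

Otherwise $\Lambda$ is disjoint from $\K$ and contains some $k=l+l'$, with $l,l'\in\K$ non-collinear. Then $PB=0$ automatically, and a choice with $k\cdot\hat B\ne0$ gives $\Pi B\ne0$. In both situations a real or imaginary part provides $(0,c)$.

(ii) \textit{$\Lambda=\Z^3$ and $\beta\ne1$.} Now $\Pi$ is the identity. The forced field $e=(\sin x_2,\sin x_1,0)$ satisfies $e\cdot\nabla e=-\nabla(\cos x_1\cos x_2)$, so $PB(e,e)=0$. Equations (\ref{seed}) and (\ref{prod}) give $(0,\beta(1-\beta)B(e,e))\in\mathfrak g$, as required.

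(iii) \textit{$\Lambda=\Z^3$ and $\beta=1$.} The slip $w=v-u(x)$ obeys $\dot w=-w\cdot\nabla u-w/\tau$ \cite{Babiano}. Almost surely it is nonzero initially, and it then remains so. Its direction $n$ obeys
\[
\dot n=\Omega_u\equiv-n\cdot\nabla u+[n\cdot(n\cdot\nabla u)]\,n .
\]
We keep $n$ as an extra variable on the unit sphere in both limits, $T\to\infty$ and $\tau\to\infty$, passing to further subsequences. The proof of Lemma~\ref{L2} is unchanged when $\psi$ also depends smoothly on $n$.

In the variables $(s,x,w,n)$, steps (a) and (c) give $\partial_fM=0$ and
\begin{equation}\label{neutral}
U\cdot\partial_uM+{\rm div}(VM)=0 .
\end{equation}
Here $V=(u+w,-w\cdot\nabla u,\Omega_u)$, and the divergence is taken in $(x,w,n)$. The field $V$ is affine in $u$ and independent of $f$.

Differentiating (\ref{neutral}) in $f$ gives $\partial_eM=0$ for the directions $e\in H_0$ of $u$. If $\partial_hM=\partial_{h'}M=0$, differentiating along $h$ and $h'$ gives $PB(h,h')\cdot\partial_uM=0$. By Lemma~\ref{L1}, $M$ is locally independent of $s$. A single differentiation of (\ref{neutral}) then gives ${\rm div}((\partial_hV)M)=0$ for every $h\in H$.

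Integrate over $w$. On each component of $O$, homogeneity shows that the marginal has the form $ds\,dx\,\varrho(dn)$, with $\varrho$ finite. Since $\nabla\cdot h=0$, the measure $\varrho$ is invariant under the flow of $\Omega_h$ for every $h$ and $x$.

Take $h=\hat e_i\sin x_j$, with $i\ne j$, at $x=0$. This flow sends $n$ to the direction of $n-tn_j\hat e_i$, so that $n_j\to0$. Hence $\varrho$ is supported on $\{n_j=0\}$. This holds for $j=1,2,3$, so $\varrho=0$. The claim is proved.

Consequently $|k\cdot v|\to\infty$ in probability for every $k\in\K'$. The choice $k=\hat e_i$ gives the first assertion.

The drag equals $u/\tau-\gamma y$, which tends to zero in mean square. Up to this term, $v(t)-v(0)$ is a finite sum, over $k\in\K'$, of
\[
\beta e^{ik\cdot x(0)}\int_0^t\hat A_k(r)\,e^{ik\cdot\delta(r)}\,e^{irk\cdot v(0)}\,dr ,
\]
where $\delta(r)=x(r)-x(0)-rv(0)$. The law of the path $\hat A_k$ does not depend on $\tau$, and $\ddot\delta=a$ has bounded moments. The paths $\hat A_ke^{ik\cdot\delta}$ are therefore tight in $C[0,t]$. The Riemann-Lebesgue lemma holds uniformly on compact subsets of this space. Each integral thus tends to zero in probability, and in mean square by the moment bounds.

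Finally, if $\tau_{\rm corr}\ge t$, then
\[
\E|v(t)-v(0)|^2=2\,\E|a|^2\!\int_0^t(t-r)C(r)\,dr\ge\frac{t^2}2\E|a|^2 .
\]
The left side tends to zero, while $\E|a|^2\to\beta^2\langle|A|^2\rangle>0$. Hence $\tau_{\rm corr}<t$ for large $\tau$. \hfill$\square$

\section{Comparison with numerical simulations}
At fixed $\beta>0$, Eq.~(\ref{a0}) gives $a_0/a_{0,T}\to\beta^2$. The DNS of Ref.~\cite{Volk} at $R_\lambda=180$ found the ratio $9.08$ for $\beta=3$, $St=1.64$, and $1.03$ for $\beta=1$, $St=4.1$. Our limit theorem does not explain why the agreement sets in so early. The second term of (\ref{a0}) should not be used at such Stokes numbers. It concerns heavy particles whose response time exceeds the large-eddy time, and for $\beta=0$ it is the familiar estimate $a_{rms}\simeq u_{rms}/\tau$. The return of the flatness to its tracer value, seen in Ref.~\cite{Calza}, is a special case of (\ref{pdf}).

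For the correlation time, Ref.~\cite{Calza} expected a value equal to or shorter than that of tracers. Theorem~\ref{T2} shows that it vanishes. In particular, the independence of $St$ reported for neutral particles in Ref.~\cite{Volk} cannot persist. This agrees with the departure from tracer dynamics that Homann and Bec \cite{HB} observed above $St\simeq5$. Theorem~\ref{T1} adds that the one-time acceleration statistics must eventually return to those of tracers.

For a sphere of given radius, $\tau=R^2/(3\beta\nu)$, and large $\tau$ means large density. Because Theorem~\ref{T1} is uniform in $\beta$, it covers this limit:
\[
a/\beta\ \to\ A_V+3\nu u_S/R^2
\]
in law and in all moments, the right side being sampled without bias. Even in the Fax\'en model, therefore, the acceleration of very heavy spheres does not reduce to $\beta A_V$, the hypothesis tested in Ref.~\cite{Fan}.

\section{Discussion}
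The bias in the sampled flow is sustained by phase-space contraction, whose rate $3/\tau$ does not depend on $\beta$ or on the strength of the vortices. This is why heavy and light particles lose their bias together.

The divergence of the velocity contrasts with theories of Tchen's type \cite{Tchen}. These replace $Du/Dt$ by the derivative of $u$ along the particle path. The velocity $v$ is then a linear filter of $u$, with gain at most $\max(1,\beta)$. In Eq.~(\ref{part}) the force is not such a derivative, and it heats the particle as in stochastic acceleration \cite{Sturrock}. Theorem~\ref{T2} shows that no bound of Tchen's type holds uniformly in $St$. Real particles of fixed density become large in this limit, so the result identifies a failure of the point-particle model.

Gravity does not change Theorems~\ref{T1} and \ref{T2}. If a constant $(1-\beta)g_0$ is added to $\dot v$, one sets $y=[v-\tau(1-\beta)g_0]/(\tau\gamma)$. Equation (\ref{y}) and Lemma~\ref{L2} are unaltered, and the constant added to $X$ drops out of all the brackets.

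The results have clear limits. They concern the truncated equations, and the convergence is not shown to be uniform in resolution or Reynolds number. For large-scale forcing we obtain no rate. In Theorem~\ref{T3}, $\Theta$ is a sum over all modes and may be much longer than an eddy time. Lift, history forces, nonlinear drag and the feedback of the particle are not included.

To conclude, the large-$St$ law for the acceleration variance, so far supported by simulations and heuristic arguments, holds exactly for the model and extends to the full distribution. A natural next step is a drag that grows faster than linearly with the slip. Its contraction rate need not vanish for large particles, which may account for the residual bias suggested by resolved simulations \cite{Fan}.

\end{document}
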